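# Omnidirectional relaying on a line by one minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Xie's achievability theorems for all-source all-cast in one-dimensional Gaussian networks. Each receiver chooses its decoding delays once, by minimizing a potential over a finite set. Lowering the delays cannot decrease the potential, which shows that messages are decoded in time to be relayed. Raising them cannot decrease it either, which shows that decoding is reliable.

The theorem for evenly spaced nodes is proved exactly as stated. The printed theorem for general spacing omits an endpoint case from its hypotheses and is false without it. We restore that case and show that it is necessary for Xie's random-coding scheme.

## 1. The theorems

Nodes $1,\dots,n$, with $n\ge2$, communicate over the full-duplex channel
$$Y_i=\sum_{j\ne i}g_{j,i}X_j+Z_i .$$
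The noise is white circular complex Gaussian of variance $N$, and each node has average power constraint $P$. Each node has an independent message that all other nodes must decode. A common rate $R>0$ is *achievable* if there are codes whose rates tend to $R$ and whose error probabilities tend to zero. Logarithms are to base 2.

The *sides* of node $i$ are $\{1,\dots,i-1\}$ and $\{i+1,\dots,n\}$. We assume only that, on each side, $|g_{j,i}|$ does not increase as $j$ moves away from $i$. This covers nodes on a line with any non-increasing attenuation function, and also the ordered networks of [1, Remark 5.1].

A *tail* of a side consists of some number of its nodes farthest from $i$. It may be empty or the whole side. For a receiver $i$ and a set $S$ of other nodes, put
$$p(S)=\sum_{j\in S}\frac{|g_{j,i}|^2P}{N},\qquad f(S)=\log\bigl(1+p(S)\bigr)-|S|R .$$
We suppress the dependence on $i$.

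In Xie's *distance-regulated omnidirectional relay scheme*, source $k$ produces a message $w_k(t)$ for each block $t$. In block $t$, node $j$ sends one codeword, determined by the *label*
$$\bigl(w_k(t-|j-k|)\bigr)_{k=1}^n. \tag{1}$$
Thus every message advances one node per block in both directions.

**Theorem 1.** Suppose that for every receiver $i$, every nonempty side $B$ of $i$, and every tail $A$ of the opposite side,
$$f(A\cup B)>\min\{0,f(A)\}. \tag{H}$$
Then $R$ is achievable with the distance-regulated omnidirectional relay scheme.

**Theorem 2.** Suppose the nodes are evenly spaced, so that $|g_{j,i}|^2P/N=\pi_{|i-j|}$ with $\pi_1\ge\dots\ge\pi_{n-1}\ge0$. Then the same scheme achieves every rate
$$R<\frac1{n-1}\log(1+\pi_1+\dots+\pi_{n-1}). \tag{2}$$

Theorem 2 is Theorem 5.2 of [1]. As observed there, (2) is optimal without beamforming, because an end node must decode $n-1$ messages from that total received power.

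Theorem 1 is Theorem 5.1 of [1] with the endpoint case restored. To compare them, take $B=\{i+1,\dots,n\}$ and $A=\{1,\dots,\ell\}$. Then (H) says that
$$(\ell+n-i)R<\log\bigl(1+p(A)+p(B)\bigr)\quad\text{or}\quad (n-i)R<\log\Bigl(1+\frac{p(B)}{1+p(A)}\Bigr).$$

- For $1\le\ell\le i-2$, this is constraint i) of [1]. Its mirror image is constraint ii).
- For $\ell=i-1$, it follows from the sum-rate hypothesis of [1], namely $f(\{j:j\ne i\})>0$ for all $i$. This also covers the two end nodes.
- For $\ell=0$, it says $f(B)>0$. For interior nodes, this case and its mirror image are missing from [1]. Section 5 shows that they cannot be dropped, and that restoring them loses no rate at which the random-coding scheme works.

## 2. Earlier proofs and what is new

The scheme combines decode-and-forward [6], sliding-window decoding [7], and binning in the spirit of network coding. The earlier work on this problem is as follows.

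- **Xie [1].** Following a direct treatment of the regular line [2], this paper proves by repeated deletion of sets that a sum-rate inequality makes *some* messages decodable. It repeats the argument for two blocks with relaying, and states a multi-block version by analogy. That lemma is applied repeatedly in every block, together with an informal observation that nearer nodes are decoded first. Theorem 2 then needs a three-case calculation.
- **Xie [3].** This gives a cut condition for general networks, using a different, greedy relay schedule. Its proof rests on the lemma of [1], and adds a covering induction and a bounded-delay argument.
- **Wang [4].** The abstract of this thesis announces a simpler proof of an achievable rate for full-duplex one-dimensional networks. I have had access only to the abstract, so I cannot compare the two proofs line by line.
- **Ponniah and Xie [5].** They study fixed decoding schedules, called layerings, in general networks. They construct one by iterating a shift operation, prove that the iteration terminates, and then modify the layering and the flows to satisfy causality. Our delay vectors are layerings, and the move $d\mapsto d+\mathbf 1_S$ below is their shift.

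The new idea is that the slack in each decoding inequality is a difference of two values of one potential, as in identity (3). A minimizer of that potential gives causality and reliability together.

This removes the "some subset is decodable" lemmas, the decoding sets that change from block to block, the termination and bounded-delay arguments, and the separate repair of causality. What remains is one elementary lemma and one union bound, for a fixed decoder with a window of $n-1$ blocks. Theorem 2 follows from a single concavity inequality. The achievability proofs quote no coding theorem. They use only the law of large numbers and Markov's inequality.

The potential is the Lovász extension of $f$ [8], although we need no theory of submodular functions. The decoder uses Shannon's likelihood-ratio threshold test [9].

## 3. Proof of Theorem 1

### Choosing the delays

Fix a receiver $i$. Call a vector $d=(d_1,\dots,d_n)$ of nonnegative integers *admissible* if
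$$d_i=0\qquad\text{and}\qquad |d_j-d_k|\le|j-k|\quad\text{for all }j,k.$$
It suffices to check the second condition for adjacent $j,k$. There are finitely many admissible vectors.

Write $\{d>s\}$ for $\{j:d_j>s\}$, and similarly for other level sets. For $S$ not containing $i$, define
$$\Phi(d)=\sum_{s\ge0}f(\{d>s\}),\qquad J_d(S)=\sum_{s\ge0}\log\left(1+\frac{p(S\cap\{d=s\})}{1+p(\{d>s\})}\right).$$
Adding the indicator vector $\mathbf 1_S$ to $d$ enlarges $\{d>s\}$ by exactly $S\cap\{d=s\}$. Hence
$$\Phi(d+\mathbf 1_S)-\Phi(d)=J_d(S)-|S|R. \tag{3}$$

**Lemma.** Under (H), some minimizer $d$ of $\Phi$ over the admissible vectors is non-decreasing away from $i$ and satisfies
$$d_k\le|k-i|-1\qquad\text{for all }k\ne i. \tag{4}$$

*Proof.* Take any minimizer. On each side, sort its entries into non-decreasing order away from $i$. The values on a side, together with $d_i=0$, form a set of consecutive integers, so the sorted vector is admissible. Each level set $\{d>s\}$ keeps its size on each side and moves onto the weakest nodes of that side. Thus $\Phi$ does not increase, and the sorted vector $d$ is still a minimizer.

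For (4), it suffices to show that $d$ vanishes at the neighbours of $i$. Suppose it is positive at the neighbour on side $B$. Then $T=\{d>0\}$ equals $A\cup B$ for a tail $A$ of the opposite side.

Let $D$ be either $T$ or $B$, and put $e=d-\mathbf 1_D$. This replaces $d$ by $\max(d-1,0)$ on both sides or on one side, so $e$ is admissible. Put $u=1+p(T\setminus D)$ and $D_s=D\cap\{e\ge s\}$. Since $\{e>s\}\subseteq(T\setminus D)\cup D_{s+1}$,
$$J_e(D)\ \ge\ \sum_{s\ge0}\log\frac{u+p(D_s)}{u+p(D_{s+1})}\ =\ \log\frac{u+p(D)}{u}.$$
Minimality and (3) now give
$$0\ \ge\ \Phi(d)-\Phi(e)\ \ge\ f(T)-f(T\setminus D).$$
Taking $D=T$ gives $f(T)\le0$, and taking $D=B$ gives $f(T)\le f(A)$. Together these contradict (H). ∎

### The code

Condition (H) consists of finitely many strict inequalities, so it survives replacing $P$ by a slightly smaller $P'$. Compute $p$ and $f$ with $P'$, and let each receiver fix its own vector $d$ from the Lemma.

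Fix $0<\varepsilon<R/2$ and an integer $K\ge1$. Use blocks $t=1-n,\dots,K+n$, each of $m$ channel uses. For $1\le t\le K$, the message $w_k(t)$ takes $M=\lfloor2^{m(R-2\varepsilon)}\rfloor$ values. For all other $t$ it is a known constant. Independently for every node, block and label, draw a codeword with i.i.d. $\mathcal{CN}(0,P')$ entries.

At the end of block $b=1,\dots,K+n$, node $i$ decodes the tuple
$$v=\bigl(w_k(b-d_k)\bigr)_{k\ne i}.$$
By (4), it obtains $w_k(t)$ by the end of block $t+|k-i|-1$. This is in time to form its own labels (1).

Fix the messages. Consider the *reference run*, in which every node transmits the codewords of its true labels and every decoder is given the true values of the messages it decoded earlier. The real run agrees with the reference run until the first error, so it suffices to bound errors in the reference run.

A codeword of energy above $mP$ is not sent in the real run and counts as an error. Since $P'<P$, the probability of this tends to zero as $m\to\infty$.

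### The decoder

Fix $i$ and $b$. Node $i$ knows its own messages and every $w_k(t)$ with $t<b-d_k$. The label of node $j\ne i$ in block $b-s$ consists of the messages $w_k(b-s-|j-k|)$. Since $d_k\le d_j+|j-k|$, we have two facts.

- If $s>d_j$, the whole label is known.
- If $s=d_j$, the label is determined by $v$ and known messages. It contains the entry $v_k$ exactly when $d_k=d_j+|j-k|$.

In block $b-s$, the receiver subtracts the codewords of the nodes with $d_j<s$ and treats those with $d_j>s$ as noise. This leaves
$$U_s=\sum_{j\ne i:\ d_j=s}g_{j,i}\,x_j(v)+Z'_s,\qquad s=0,\dots,n-2,$$
where $x_j(v)$ is the codeword of node $j$ in block $b-d_j$. The vectors $x_j(v)$ and $Z'_s$ are all independent. The entries of $Z'_s$ are i.i.d. circular Gaussian of variance $N(1+p(\{d>s\}))$.

Let $q(U\mid x)$ be the density of $U=(U_s)_s$ given the inputs $x=(x_j)_{j\ne i}$. Let $q_S(U\mid x)$ be its average over independent Gaussian codewords in the positions $j\in S$. For a candidate tuple $v'$, put
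$$L_S(v')=\frac{q(U\mid x(v'))}{q_S(U\mid x(v'))}.$$
The decoder looks for a unique candidate satisfying
$$L_S(v')\ge2^{m(J_d(S)-\varepsilon)}\qquad\text{for every nonempty }S\subseteq\{j:j\ne i\}. \tag{5}$$

For the true tuple, $\log L_S(v)$ is a sum of $m$ i.i.d. terms. Their mean is the sum over $s$ of the logarithm of the ratio of the two Gaussian variances, which is $J_d(S)$. By the law of large numbers, $v$ passes (5) with probability tending to one.

### Wrong candidates

Let $v'$ differ from $v$ on exactly the nonempty set $E$ of sources. The nodes whose labels it changes form the set
$$S=\{j\ne i:\ d_k=d_j+|j-k|\text{ for some }k\in E\}\ \supseteq\ E.$$
For every $j$,
$$(d+\mathbf 1_S)_j=\max\Bigl\{d_j,\ \max_{k\in E}\bigl(d_k+1-|j-k|\bigr)\Bigr\}.$$
For $j\ne i$ this follows from $d_k\le d_j+|j-k|$. For $j=i$ both sides are zero, by (4). A maximum of 1-Lipschitz functions is 1-Lipschitz, so $d+\mathbf 1_S$ is admissible. Minimality of $d$ and (3) therefore give
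$$J_d(S)\ge|S|R\ge|E|R. \tag{6}$$

Outside $S$, the codewords $x_j(v')$ are the true ones. For $j\in S$ they were not transmitted, so they are independent of $U$ and of the true codewords. Hence $\mathbb E\,L_S(v')=1$, by the definition of $q_S$. By Markov's inequality and (6), $v'$ passes (5) with probability at most $2^{-m(|E|R-\varepsilon)}$.

At most $M^{|E|}$ candidates have a given set $E$. The probability that any wrong candidate passes is therefore at most
$$\sum_{E\ne\emptyset}2^{m|E|(R-2\varepsilon)}\,2^{-m(|E|R-\varepsilon)}\ \le\ 2^{n}\,2^{-m\varepsilon}.$$

There are $n(K+n)$ decoding steps, so the total error probability, averaged over the codebooks, tends to zero as $m\to\infty$. Some fixed choice of codebooks does at least as well as the average. The rate tends to $(R-2\varepsilon)K/(K+2n)$, which is arbitrarily close to $R$ for large $K$ and small $\varepsilon$. ∎

**Remark on binning.** We gave each label its own codeword. The proof is unchanged if labels are binned as in network coding. Node $j$ may index its codeword by its own message together with the componentwise sum modulo $M$ of the two strings of messages from its two sides, the shorter string padded with zeros.

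Indeed, by (4) and the monotonicity of $d$, the equality $d_k=d_j+|j-k|$ forces $k=j$ or $k$ to lie beyond $j$ as seen from $i$. Two labels of $j$ compared by a decoder therefore agree on one whole side of $j$. If they differ, they lie in different bins and have independent codewords, which is all we used.

## 4. Proof of Theorem 2

We verify (H). Fix $i$, $A$ and $B$, and put $c=n-1-|A|$, so that $1\le|B|\le c$. The sequence
$$h(k)=\log\bigl(1+p(A)+\pi_1+\dots+\pi_k\bigr)-(|A|+k)R,\qquad 0\le k\le c,$$
is concave, because the $\pi_k$ are non-increasing. It satisfies $h(0)=f(A)$ and $h(|B|)=f(A\cup B)$.

The nodes of $A$ lie at distinct distances from $i$, so $p(A)\ge\pi_{c+1}+\dots+\pi_{n-1}$. Thus (2) gives $h(c)>0$. With $\lambda=|B|/c\in(0,1]$, concavity yields
$$f(A\cup B)\ \ge\ (1-\lambda)f(A)+\lambda h(c)\ >\ \min\{0,f(A)\}.$$
Theorem 1 now applies. ∎

## 5. The endpoint case is needed

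This section is not used above. It justifies the one difference between Theorem 1 and the printed Theorem 5.1 of [1].

**A counterexample to the printed statement.** Place four nodes at positions $0,1,3,4$. Let the gain be $1$ at distances at most $1$ and $0$ at larger distances. Take $P/N=15$ and $R=1$.

The sum-rate hypothesis reads $3<4$ at every node. Constraints i) and ii) have one instance each:
$$i=3,\ A=\{1\},\ B=\{4\}\qquad\text{and}\qquad i=2,\ A=\{4\},\ B=\{1\}.$$
In both, $f(A\cup B)=4-2>0$. So all the printed hypotheses hold. But no signal passes between $\{1,2\}$ and $\{3,4\}$, so no positive rate is achievable by any scheme.

The case missed by the proof in [1] is the one in which a receiver has decoded one entire side, but not its neighbour on the other side.

**Proposition.** Suppose the distance-regulated scheme, with independent Gaussian codebooks and any binning and decoding rules, achieves $R$ with error probability averaged over the codebooks. Then $f(B)\ge0$ for every receiver $i$ and each of its sides $B$.

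*Proof.* By symmetry, take $B=\{i+1,\dots,n\}$. In the reference run, let $Y'$ be the output sequence of node $i$ with the signals of the nodes $j<i$ removed. Give an observer $Y'$, the codebooks, the binning maps, and all messages of nodes $1,\dots,i$.

The observer can imitate node $i$ block by block. By (1), any message from $B$ in the block-$t$ label of a node $j<i$ was relayed by $i$ in an earlier block, so it has already been decoded. The observer can therefore add back the removed signals and run the decoder of node $i$. Whenever the scheme makes no error, the observer recovers all messages of $B$.

Averaged over the independent codebooks, each symbol of $Y'$ has variance at most $N(1+p(B))$. Given all messages and the code, only noise of variance $N$ remains. By the Gaussian maximum-entropy bound, $Y'$ gives the observer at most $\log(1+p(B))$ bits per channel use about the messages of $B$. Fano's inequality yields $|B|R\le\log(1+p(B))$. ∎

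Now suppose that $R$ satisfies the printed hypotheses of [1] and that this random-coding scheme achieves $R$. By the Proposition, (H) holds at every smaller positive rate. Theorem 1 gives all those rates, and hence $R$ itself. So Theorem 1 covers every instance of the printed theorem in which its scheme works.
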